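# Self-Aligned Implantation of NV Centres into the Apex of Faraday Cage Etched All-Diamond Scanning Probes

Claude

*Autonomous unpublished manuscript*

*We show theoretically how a single etch mask can define both a sharp diamond scanning tip and the position of its nitrogen vacancy (NV) centre. Faraday cage angled etching (FCAE) turns a square pad into an inverted pyramid. Two walls in the same mask acquire facets parallel to those of the pyramid and shade it from a grazing ion beam, except for a small rhombus at the apex. We prove that this window is independent of the pad width and of the lithography and etch bias, and that no other arrangement of edges around a convex polygonal window is equally insensitive. For the etch angle already demonstrated with FCAE, a layout with no mask feature below 200 nm gives a window of 18 × 25 nm². At most 1.6 % of the admitted ions stop in the tip more than 36 nm from the apex. The nominal lateral spread is about 7 nm, roughly half the best value we know of for self-aligned diamond pillars. All results are derived in a line-of-sight model; no device has been fabricated.*

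## INTRODUCTION:

The resolution of a scanning NV magnetometer is set by the distance between the spin and the sample. Established monolithic probes carry the NV about 10 nm beneath a flat facet of 200–400 nm diameter [1-3]. Xu et al. measured a median stand-off of 43 nm with optimized feedback, although the median NV depth was only 9 nm. They attributed the difference largely to features on the facet and recommended smaller tips [3].

A smaller tip requires better NV placement. Self-aligned implantation masks reach about 15 nm lateral precision in flat-topped pillars [4], and localized electron irradiation reaches 46 nm [5]. Finer apertures exist for planar surfaces, but they are not registered to a tip [6,7]. Overgrowth yields sharp pyramids [8,9], and Batzer et al. identified controlled creation of a single centre at their apex as an open step [8].

Giese, Quellmalz and Knittel [10] used FCAE [11] to make probes from bulk diamond with one lithography step. Their tips are triangular beams 300–450 nm wide, and the process does not place an NV at the end. The work closest to ours is that of Li et al. [12], who implanted the end facet of a nanobeam at a grazing angle while the etch mask protected its top. This doped the entire 500 × 500 nm² facet, as well as a sidewall.

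In this work we keep the single mask of [10] and adopt the grazing implantation of [12]. Shadow patterning [13], self-aligned apex apertures in other materials [14] and inverted diamond cones [15] are also known. The new element is a pair of shadowing walls whose edges are translated copies of the edges of the tip. Errors that move the apex then move the implantation window with it.

### All-Diamond Device Fabrication

The proposed process has four steps:

1. Pattern one hard mask containing the probe and two walls (Fig.1a).
2. Perform FCAE from four directions, as in [10].
3. Implant nitrogen at a grazing angle with the mask still in place.
4. Strip the mask and anneal.

We use two idealizations. First, etching is taken in its line-of-sight limit. A point survives if the mask screens it from all four etch directions, which lie along ±x and ±y at an angle β from the surface normal. We write T = tan β and take β = 36° from the 72° keel angle measured in [10].

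Second, implanted ions travel on straight lines until they first meet a solid. They move towards +x and descend at an angle γ, with g = tan γ and gT < 1. Ions whose first impact is on the probe are called *direct*. Scattered ions are treated in the Discussion.

```
 a        wall 2                       b    \             /
           ████                              \    /\     /
           ████               / shank         \  /  \   /
 ions →    ████    ████    ▓▓▓                 \ \  /  /
           ████    ████    ▓▓▓ pad              \ \/  /
  y                ████                          window
  ↑→ x            wall 1                      (lowest corner = apex)
```

Fig.1: **a**: Mask layout from above. **b**: The rhombic window within the outline of the tip, seen along the ion beam (schematic, not to scale).

*Pyramidal Tips from a Planar Mask*

Let z be the depth below the diamond surface and t the mask thickness after etching. The mask consists of:

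- a pad |x|, |y| ≤ w/2;
- a diagonal shank |x − y| ≤ q, x + y ≥ 0, with q < w/2, leading to the handle;
- wall 1, covering y ≤ w/2 − a₁;
- wall 2, covering y ≥ −w/2 + a₂.

Wall i has thickness ℓ ≥ w along x, and its upstream edge lies at x = −w/2 − Dᵢ, with D₂ > D₁. Thus aᵢ and Dᵢ are offsets between *equally oriented* edges of wall and pad.

We set h = w/2T and measure height by v = h − z. The gaps along x between wall 2, wall 1 and the pad must exceed (h + t)T.

**Result 1.** For v < h − q/T the probe is the pyramid

$$|x|\le Tv,\qquad |y|\le Tv. \tag{1}$$

For 0 ≤ v ≤ h, the upstream facet of wall i is x = −Dᵢ − Tv. The end facets of the walls are y = Tv − a₁ and y = a₂ − Tv.

*Derivation.* Each of the three features (probe, wall 1, wall 2) meets any line along x or y in an interval, and their x-ranges are disjoint. A point not covered by the mask is therefore exposed from +y or from −y.

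An etch ray that reaches a depth z ≤ h has travelled at most (h + t)T sideways since passing the top of the mask. A covered point can thus be screened only by its own feature. It survives exactly when its four translates by ζ = Tz along ±x and ±y lie in that feature. This gives the wall facets, since Tv = w/2 − ζ.

For the probe take ζ > q, and suppose that (x, y) survives although (x + ζ, y) is outside the pad. That point is then in the shank, so y − x ≥ ζ − q > 0, and one of its coordinates exceeds w/2. Hence y + ζ > w/2 and (y + ζ) − x > q. The point (x, y + ζ) is therefore in neither pad nor shank, a contradiction.

By symmetry, x, y ≤ w/2 − ζ. The other two translates then have both coordinates at most w/2, so they must also lie in the pad. This is (1). Conversely, the pad screens every point of (1). ∎

The apex is formed by rays that graze the midpoints of the pad edges. Rounded lithographic corners therefore do not blunt it.

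*The Implantation Window*

Define

$$b_i=\frac{gD_i}{1-gT},\qquad p_i=a_i-Tb_i,\qquad s=\frac{p_1+p_2}{2T}. \tag{2}$$

We require p₁, p₂ > 0, s + b₂ ≤ h and s ≤ h − q/T. The mask is open upstream of the walls as far as x = −X, with gX > h + t, so that ions aimed at the apex clear the rim of the etched pit.

**Result 2.** In the region x ≤ x_s = t/g − D₂ − w/2, direct ions strike the probe exactly on the part of its upstream facet given by

$$0\le Tv-y<p_1,\qquad 0\le Tv+y<p_2. \tag{3}$$

This parallelogram has the apex as one corner. It does not depend on w, t or ℓ, or on a uniform displacement of all mask edges, as long as the stated inequalities hold.

*Derivation.* Label each ray by the point (y, v) at which it crosses the plane x = −Tv of the upstream facet. Its height at position x is v − g(x + Tv). It therefore crosses the upstream plane of wall i at height v + bᵢ.

A ray that reaches the probe at x ≤ x_s has height at most h + g(x_s + D₂ + w/2) = h + t at the upstream mask edge of wall 2. It is lower at wall 1, so it cannot fly over either mask.

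If v + bᵢ ≤ h, the ray arrives at the level of the diamond facet of wall i. Otherwise it arrives at the level of the mask. Further downstream the ray is lower and the end of the wall has receded, so no additional obstruction occurs. With mᵢ = min(v + bᵢ, h), a ray with v ≥ 0 passes both walls exactly when

$$Tm_1-a_1<y<a_2-Tm_2. \tag{4}$$

This requires T(m₁ + m₂) < a₁ + a₂ = T(2s + b₁ + b₂). The left side is non-decreasing in v and equals the right side at v = s. Hence v < s and mᵢ = v + bᵢ, and (4) becomes the two upper bounds in (3).

The probe lies downstream of the labelling plane, so a ray can meet it only at heights up to v. Rays with v < 0 miss it. For 0 ≤ v < s only the pyramid (1) is within reach. The ray hits it exactly when |y| ≤ Tv, and does so on the upstream facet. These are the lower bounds in (3).

Finally, (2) contains only T, g, aᵢ and Dᵢ. A uniform bias moves equally oriented edges by equal amounts and leaves aᵢ and Dᵢ unchanged. ∎

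For p₁ = p₂ = p the window is a rhombus of width p and height s = p/T. Table 1 gives a design. Its pad has the same 450 nm width as the beams released in [10].

| Quantity | Value |
|---|---|
| β, γ | 36°, 2° |
| w, q, ℓ, t | 450, 150, 650, 150 nm |
| D₁, D₂, X | 1.0, 2.0, 15.5 µm |
| a₁, a₂ | 44.0, 70.1 nm |
| Gaps (required minimum) | 350 nm (334 nm) |
| h, h − q/T | 310, 103 nm |
| b₁, b₂ | 35.8, 71.7 nm |
| x_s | 2.07 µm |
| **Window p × s** | **18 × 24.8 nm²** |

Table 1: Design parameters and derived dimensions.

*Process Tolerances*

An ordinary aperture changes size whenever its edges recede. The window (3) does not, because the tip recedes on one side while the shadow recedes on the opposite side. This property singles out the layout.

**Result 3.** Consider a convex polygonal window, seen along the beam, whose sides are edges of the probe or of shields. Let every edge recede by a small amount δ(**n**) that depends only on the outward normal **n** of its solid. Suppose that the window is merely translated for every choice of δ. Then it is a parallelogram bounded by two adjacent probe edges and two shield edges with the same two normals.

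*Derivation.* A translation **τ** requires δ(**n**) = −**n**·**τ** for every normal that occurs. Since **τ** has two components and the values of δ are independent, at most two normals **n**₁, **n**₂ occur.

The outward normal of the window is **n** on a probe edge and −**n** on a shield edge. A bounded polygon with normals among ±**n**₁, ±**n**₂ needs all four. ∎

Errors that are not common to tip and walls do change the window. Differentiating (2), with Lᵢ = Dᵢ/(1 − gT), gives

$$\frac{\partial p_i}{\partial T}=-\frac{gL_i}{1-gT},\qquad \frac{\partial p_i}{\partial g}=-\frac{TL_i}{1-gT}. \tag{5}$$

A small azimuth error φ shifts the shadow of wall i by Lᵢφ. For Table 1 the magnitudes are:

| Error | Change of p₁ | Change of p₂ |
|---|---|---|
| Uniform lithography or etch bias | 0 | 0 |
| 1° in etch angle | 1.0 nm | 2.0 nm |
| 0.05° in beam elevation | 0.7 nm | 1.3 nm |
| 0.05° in beam azimuth | 0.9 nm | 1.8 nm |

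Table 2: First-order sensitivity of the window.

Roughness, placement errors and proximity effects displace the four outlines individually. If each stays within ε of its nominal position along y, each bound in (3) moves by at most ε. The window then lies between concentric rhombi of widths p − 2ε and p + 2ε. Offsets common to a chip can be bracketed by stepping a₁ and a₂ across the array.

A pad that is slightly longer along x than along y ends in a short ridge. The window then stays at the upstream end of that ridge, because the downstream facet does not enter Result 2.

A weaker confinement holds even for curved sidewalls. Let the probe lie within y₋(z) ≤ y ≤ y₊(z), with both boundaries moving inward with depth. Let the walls copy these profiles with offsets a₁ and a₂. A ray passes the walls at a smaller depth than that of its impact, so an impact at depth z requires y₊(z) − a₁ < y < y₋(z) + a₂. Direct ions therefore arrive only where the tip is narrower than a₁ + a₂, whatever its profile.

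*High Aspect Ratio Needles*

The pyramid is much shorter than the needles of [10], whose aspect ratio exceeds 60. The same principle can dope those needles without altering their shape.

Orient a needle along y, with its end at y = 0 and with |x| ≤ w/2. Let its keel depth k(y) have slope at most κ, and let its mid-plane be solid from the top of the mask down to the keel. Place an identical needle a distance D upstream, set back by a along y.

**Result 4.** If κa ≤ g(D − w/2) and g(D + w/2) ≤ t, direct ions reach only the final length a of the needle.

*Derivation.* A ray aimed at a point with y ≥ a and 0 ≤ z ≤ k(y) crosses the mid-plane of the copy at depth z − g(x + D). This is at least −t and at most k(y) − κa ≤ k(y − a), so the ray is blocked. Rays with y < a miss the copy. ∎

With κ = 1/T and w, t, γ from Table 1, the values a = 25 nm and D = 1.3 µm satisfy both conditions. Rounding or recession of the end affects both needles equally and cancels.

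## Mounting of AFM Scanning Probes

The grid handle and tuning fork assembly of [10] can be retained. The pyramid is used as on a cantilever, inclined so that the handle clears the sample, with optical access through the polished top face.

The shank has a triangular section 212 nm wide and 206 nm deep. Its smaller second moment of area is I = 4.1 × 10⁻²⁹ m⁴. For a length L = 2 µm and E = 1050 GPa, its stiffness is 3EI/L³ ≈ 16 N/m.

This shank lies within x ≤ x_s and receives no direct ions. The handle can be shaded too. By the argument of Result 4, a transverse grid bar shields everything no deeper than itself within t/g = 4.3 µm behind it. It suffices to put the first bar within x ≤ x_s and to repeat it at a pitch of a few micrometres.

*Calculated Probe Characteristics*

Take p₁ = p₂ = p. Let G be the upward displacement of an ion between entry and rest in an unbounded amorphous target, and write G₊ = max(G, 0). Define σ² = 2⟨G₊²⟩. For a symmetric distribution and a nearly horizontal beam, σ is the usual lateral straggle.

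**Result 5.** For λ ≥ 0, the fraction of admitted ions that stop in the pyramid above height s + λ is at most

$$\frac{2\,\langle (G-\lambda)_+^2\rangle}{s^2}, \tag{6}$$

which equals σ²/s² at λ = 0. All other ions that stop in the pyramid lie within (s + λ)√(1 + 2T²) of the apex.

*Derivation.* Entry points are uniform on the rhombus. The depth u = s − v below its top corner thus has density 4 min(u, s − u)/s² ≤ 4u/s².

Until it leaves the pyramid, an ion follows the same trajectory as in an unbounded target. It cannot re-enter after leaving, because the pyramid is convex. Stopping above s + λ therefore requires u < G − λ, where G is independent of u. Integrating 4u/s² up to (G − λ)₊ and averaging over G gives (6). The distance bound follows from (1). ∎

For 6 keV nitrogen we use σ = 3.1 nm [6]. At most 1.6 % of the admitted ions then stop more than 36 nm from the apex. This needs no assumption about the shape of the straggle distribution or about the longitudinal range. For Gaussian G and λ = 2σ, the fraction beyond 45 nm is below 2 × 10⁻⁴.

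These bounds count ions. Fractions of NV centres also depend on how the conversion yield varies within the tip.

The mean entry point is (x, y, v) = (−p/2, 0, s/2). We take a range of about 9 nm and a longitudinal straggle of 4 nm, guided by the values 10.8 ± 4.0 nm at 7 keV [3]. The choice p = 18 nm then centres the stopping distribution on the tip axis, about 12 nm above the apex and 7 nm beneath each facet. This is the best position for that clearance: by (1), a point at distance at least d from every facet has v ≥ d/sin β, with equality only on the axis.

The entry coordinates x and y each have variance p²/24. Before losses at the surface, the radial lateral spread is therefore

$$\sqrt{p^2/12+(3.1\ \mathrm{nm})^2+(4\ \mathrm{nm})^2}\approx 7\ \mathrm{nm}. \tag{7}$$

Now let the tip touch a surface locally inclined by θ. The apex is the lowest point of the pyramid up to θ = arctan(1/(√2 T)) = 44°. A spin on the axis at height s/2 has stand-off (s/2) cos θ. A spin centred at depth d under a flat facet of radius R has stand-off d cos θ + R sin θ, because the rim touches first. Table 3 compares the two at equal clearance.

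| θ | 0° | 5° | 10° | 30° |
|---|---|---|---|---|
| Pyramid | 12.4 | 12.3 | 12.2 | 10.7 |
| Flat, R = 100 nm | 7.3 | 16.0 | 24.5 | 56.3 |
| Flat, R = 175 nm | 7.3 | 22.5 | 37.6 | 93.8 |

Table 3: Geometric stand-off in nm for a centred spin 7.3 nm from the nearest diamond surface. Only the tip itself is considered.

## Discussion

Relative to [10], the design adds a pointed tip and a localized NV without a further lithography step. The upstream opening occupies about 16 × 4 µm², under 1 % of the area per device at 2000 devices on 4 × 4 mm². The window has an area of 223 nm², about a thousandth of the facet doped in [12].

The nominal spread (7) is about half the 15 nm reported in [4], although this compares a calculation with a fabricated device. More importantly, it refers to the point that touches the sample. Even perfect centring under a 200 nm facet leaves the spin 100 nm from the rim. The pyramid gives the smaller stand-off once tilt or local slope exceeds about 3°. A clean flat facet parallel to a flat sample remains better, and we do not claim to beat the 7.9 nm measured in soft contact in [3].

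Three questions remain open.

*Etch fidelity.* Real FCAE includes mask erosion, redeposition and an angular spread of the ions. The apex will have a finite radius, and the mismatch ε between tip and walls has to be measured. The implanter must be aligned and collimated to about 0.05°, and the mask must be grounded.

*Scattered ions.* Ions deflected at wall or mask edges can reach other parts of the probe, and we have not bounded their number. The layout removes two obvious sources. The upstream rim shades the keels of the walls, and a pit much shorter than 130 µm keeps the beam off a floor 4.8 µm deep.

Suppose the window produces on average μ centres, and scattered ions produce fμ further centres within the detection volume. For Poisson statistics, the probability of exactly one centre, located at the apex, is μe^{−(1+f)μ}. Its maximum is 1/[e(1 + f)]. Scattering thus lowers the yield of usable probes, which must be identified by screening.

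*Spin and optical properties.* The window presents 217 nm² to the beam. At an assumed conversion yield of 2 % per admitted ion, one NV requires a fluence of 2.3 × 10¹³ cm⁻². Up to about 50 nitrogen atoms then remain near the apex, roughly 30 ppm, which will shorten the coherence time unless the yield is raised. Inverted cones can collect light efficiently [15], but we have not calculated the emission of a centre this close to the apex.

## Conclusion and Outlook

Two walls added to an FCAE mask confine direct implantation to a window that has the tip apex as a corner. In the line-of-sight model, its size is set by two edge offsets and is unaffected by uniform process bias. A related layout confines implantation to the last 25 nm of a high aspect ratio needle. Experimental confirmation is outstanding. A natural first test is an array with stepped a₁ and a₂, in which the mean NV number should vary as p₁p₂ times a slowly varying yield and fall to the scattered-ion background when either factor reaches zero.

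## References

[1] P. Maletinsky et al., Nat. Nanotechnol. **7**, 320 (2012).

[2] N. Hedrich et al., arXiv:2003.01733.

[3] Z. Xu et al., arXiv:2503.04244.

[4] M. Wang et al., arXiv:2203.09320; precision as quoted in [5].

[5] S. Kim et al., arXiv:2502.01198.

[6] I. Bayn et al., Nano Lett. **15**, 1751 (2015); straggle as quoted in T. Schröder et al., arXiv:1603.05339.

[7] T. Hwang et al., arXiv:2112.00943.

[8] M. Batzer et al., Opt. Mater. Express **10**, 492 (2020).

[9] A. Götze, X. Vidal, N. Lang, C. Giese, P. Quellmalz, J. Jeske and P. Knittel, "Fabrication of tips for scanning probe magnetometry by diamond growth".

[10] C. Giese, P. Quellmalz and P. Knittel, arXiv:2104.03680.

[11] M. J. Burek et al., Nano Lett. **12**, 6084 (2012); P. Latawiec et al., J. Vac. Sci. Technol. B **34**, 041801 (2016).

[12] Y. Li, G. Welker, R. Norte and T. van der Sar, arXiv:2407.15741.

[13] G. J. Dolan, Appl. Phys. Lett. **31**, 337 (1977).

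[14] E. J. W. Berenschot et al., Small **8**, 3823 (2012).

[15] S.-W. Jeon et al., ACS Photonics **7**, 2739 (2020); C. G. Torun et al., Appl. Phys. Lett. **118**, 234002 (2021).
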